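\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ep}{\epsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\tleg}[2]{\left(\tfrac{#1}{#2}\right)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

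\title[Kloosterman sums and Poincar\'e series]{Kloosterman sums and Poincar\'e series of half integral weight for the modular group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the estimate of Ahlgren and Andersen
\[
\sum_{c\le x}\frac{S(m,n,c,\chi)}c\ll\big(x^{\frac16}+|mn|^{\frac14}\big)|mn|^\ep\log x\qquad(m>0>n)
\]
for Kloosterman sums with the eta multiplier. The proof adds one averaging step to the resolvent method of Selberg and Goldfeld--Sarnak. It uses no trace formula, no coefficients of Maass forms, no theta lift and no Bessel asymptotics. Combining it with Iwaniec's average over the level, we also recover their power saving for $m=1$ and their bounds for the remainder in Rademacher's series for $p(n)$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

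Let $\chi$ be the multiplier system of the Dedekind eta function, and let $e(x)=e^{2\pi ix}$. This paper concerns cancellation among the Kloosterman sums
\begin{equation}\label{eq:S}
S(m,n,c,\chi)=\sum_{\substack{0\le a,d<c\\ \gamma=\smat abcd\in\SL_2(\Z)}}\overline{\chi(\gamma)}\,e\leg{\tilde ma+\tilde nd}c,\qquad\tilde n:=n-\frac{23}{24},
\end{equation}
as the modulus $c$ varies. One reason to study them is Rademacher's series \cite{rad} for the partition function. With $A_c(n)=\sqrt{-i}\,S(1,1-n,c,\chi)$, it reads
\[
p(n)=\frac{2\pi}{(24n-1)^{\frac34}}\sum_{c=1}^\infty\frac{A_c(n)}c\,I_{\frac32}\leg{\pi\sqrt{24n-1}}{6c}.
\]
Write $R(n,X)$ for the contribution of the terms with $c>X$. Lehmer \cite{lehmer} proved that $R(n,\alpha\sqrt n)\ll_\alpha n^{-1/2}\log n$, and Folsom and Masri \cite{FM} saved a further power of $n$ when $24n-1$ is squarefree. Ahlgren and Andersen \cite[Theorems 1.1 and 1.2]{AA} showed that
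\[
R\big(n,\alpha n^{\frac12}\big)\ll_\alpha n^{-\frac12-\frac1{168}+\ep},\qquad
R\big(n,\alpha n^{\frac12+\frac5{252}}\big)\ll_\alpha n^{-\frac12-\frac1{28}+\ep}
\]
if neither $5^4$ nor $7^4$ divides $24n-1$. Both bounds are contained in the following application of our method.

\begin{theorem}\label{thm:rad}
Let $\alpha>0$ and $0\le\beta\le\frac12$. For every $n\ge1$ we have
\[
R\big(n,\alpha n^{\frac12+\beta}\big)\ll_\alpha n^{-\frac12-\frac1{140}-\frac32\beta+\ep}.
\]
\end{theorem}

\begin{remark}
The exponent is not a record. For $\beta=0$ the saving is $\frac1{147}$ in \cite{AD,sun}, and Andersen and Wu \cite{AW} reach $\frac1{36}$ by means of a Waldspurger formula and a subconvexity bound. Our aim is a simple proof.
\end{remark}

For the classical Kloosterman sums, Kuznetsov \cite{kuz} proved that $\sum_{c\le x}S(m,n,c)/c\ll_{m,n}x^{1/6+\ep}$, and Sarnak and Tsimerman \cite{ST} made this uniform in $m$ and $n$. The main theorem of Ahlgren and Andersen \cite[Theorem 1.3]{AA} is the following analogue for $\chi$. Our chief purpose is to give a short proof of it.

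\begin{theorem}\label{thm:main}
If $m>0$, $n<0$ and $x\ge2$, then
\[
\sum_{c\le x}\frac{S(m,n,c,\chi)}c\ll\big(x^{\frac16}+|mn|^{\frac14}\big)|mn|^\ep\log x.
\]
\end{theorem}

Theorem \ref{thm:rad} requires an exponent below $\frac14$ when $m=1$. This is supplied by the next result, which implies \cite[Theorem 1.4]{AA} (see the end of Section \ref{sec:m1}).

\begin{theorem}\label{thm:m1}
For all $n\ge1$ and $x\ge1$ we have
\[
\sum_{c\le x}\frac{A_c(n)}c\ll\big(n^{\frac14-\frac1{140}}+n^{\frac1{28}}x^{\frac16}\big)(nx)^\ep.
\]
\end{theorem}

The proof of Theorem \ref{thm:main} in \cite{AA} has four parts: a Kuznetsov formula for indices of opposite sign, a mean value theorem for coefficients of Maass cusp forms, uniform estimates for a $K$-Bessel transform, and a theta lift which, with a numerical computation, excludes small eigenvalues. Upper bounds which can replace the second part are given in \cite[Theorem 4.1]{ADuke} and \cite[Proposition A.4]{KLWS}. The later uniform estimates \cite{dunn,AD,ADuke,AW,sun} all keep the Kuznetsov formula and the analysis of its transforms.

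We return to the method of Selberg \cite{selberg} and Goldfeld and Sarnak \cite{GS}. There the Kloosterman zeta function is compared with an inner product of two Poincar\'e series, which is continued and bounded by the resolvent of the Laplacian. Pribitkin \cite{prib} and Gonz\'alez and Sun \cite{GoS} track the dependence on $m$ and $n$ in this method. K\i ral \cite{kiral} obtains uniform bounds from the opposite sign zeta function in weight $0$, using its spectral expansion.

We work in weight $-\frac32$. Let $\Gamma=\SL_2(\Z)$, let $\Gamma_\infty$ be the stabilizer of $\infty$, and put $\nu(\gamma,z)=\chi(\gamma)e^{-\frac32i\arg(cz+d)}$. For $\re s>1$ define
\begin{equation}\label{eq:U}
U_n(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\overline{\nu(\gamma,z)}\,\psi_{n,s}(\gamma z),\qquad
\psi_{n,s}(x+iy)=(4\pi|\tilde n|y)^se^{-2\pi|\tilde n|y}e(\tilde nx).
\end{equation}
Estimating the norms of these series by absolute values, one $s$ at a time, gives a bound of size $|t|^{1/2}|mn|^{1/4}$ for the zeta function near $\frac12+it$. Theorem \ref{thm:main} needs the sum of these two factors in place of their product. The point of this paper is that the sum is needed only on average over $t$, and that after averaging, absolute values suffice.

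\begin{theorem}\label{thm:mv}
For $n\in\Z$, $T\ge1$ and $\sigma$ in a fixed compact subset of $(1,\infty)$ we have
\[
\M_n(\sigma,T):=\int_{-T}^T\|U_n(\cdot,\sigma+it)\|^2\,dt\ll|\tilde n|\big(T+|\tilde n|^{\frac12+\ep}\big).
\]
\end{theorem}

The weight $-\frac32$ has two advantages. The eigenvalue coming from $\eta$ is absent, and an elementary argument places the whole spectrum above $\frac14$. Moreover, the inner product of the series at $s$ and $\bar s+\frac32$ is, up to gamma factors, exactly a Dirichlet series with the elementary weight $(1+\xi)e^{-\xi}$.

Section \ref{sec:back} proves the Weil bound for \eqref{eq:S} and the spectral gap. Section \ref{sec:mv} proves Theorem \ref{thm:mv}, and the proof of Theorem \ref{thm:main} is complete at the end of Section \ref{sec:main}. From the literature it takes only Petersson's formula for $\chi$, the classical facts on Kloosterman and Sali\'e sums to prime power moduli, the basic properties of the Laplacian, and standard integrals.

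The remaining sections are needed only for Theorems \ref{thm:rad} and \ref{thm:m1}. Section \ref{sec:second} sharpens Theorem \ref{thm:mv} by the method of Iwaniec \cite{iwaniec}, which enters \cite{AA} through Duke's work \cite{duke}. In \cite{AA,sun,waibel} the square part of the index is treated with the Shimura correspondence and bounds for Hecke eigenvalues. We replace these by a computation at one prime. Sections \ref{sec:m1} and \ref{sec:rad} finish the two proofs. No result of \cite{AA} is assumed anywhere.

\begin{notation}
The number $\ep>0$ is arbitrarily small and may change from line to line, and implied constants may depend on it. We write $s=\sigma+it$ and
\[
M=24\tilde m,\qquad N=24\tilde n,\qquad C=4\pi\sqrt{|\tilde m\tilde n|}.
\]
Thus $M\equiv N\equiv1\pmod{24}$, and $C>2$ when $\tilde m\tilde n<0$. The divisor function is $\tau$, a starred sum runs over reduced residues, and $\bar d$ is the inverse of $d$ to the modulus at hand.
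\end{notation}

\section{Background}\label{sec:back}

\subsection{Kloosterman sums}
Let $\ell$ be an odd prime and let $i\ge1$, $j\ge0$. We use two classical facts (see \cite[\S\S11.7, 12.3]{IK}). The first is the bound of Weil and Sali\'e,
\begin{equation}\label{eq:weilp}
\bigg|\sumstar_{d\bmod\ell^i}\leg d\ell^je\leg{\alpha\bar d+\beta d}{\ell^i}\bigg|\le2(\alpha,\beta,\ell^i)^{\frac12}\ell^{\frac i2}.
\end{equation}
The second is Sali\'e's evaluation, which is not needed before Section \ref{sec:second}. If $\ell\nmid\beta$, and if $i\ge2$ or $j$ is odd, then
\begin{equation}\label{eq:salie}
\sumstar_{d\bmod\ell^i}\leg d\ell^je\leg{\beta(d+\bar d)}{\ell^i}=\varepsilon_{\ell^i}\,\ell^{\frac i2}\leg\beta\ell^i\sum_{y=\pm1}\leg y\ell^{i+j}e\leg{2\beta y}{\ell^i}.
\end{equation}
Here $\varepsilon_q$ is $1$ or $\sqrt{-1}$ according as $q\equiv1$ or $3\pmod4$.

The multiplier is defined by $\eta(\gamma z)=\chi(\gamma)\sqrt{cz+d}\,\eta(z)$. For $c,d>0$, Petersson's formula \cite[\S4.1]{knopp} states that
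\begin{equation}\label{eq:pet}
\chi(\gamma)=e\leg{(a+d)c-bd(c^2-1)}{24}\times
\begin{cases}\tleg dc\,e\tleg{-c}8&\text{if $c$ is odd},\\[2pt] \tleg cd\,e\tleg{d-1-cd}8&\text{if $c$ is even}.\end{cases}
\end{equation}
Bounds like \eqref{eq:weil} below are known (see \cite[Proposition 2.1]{AA} and \cite{AAW}). We include a direct proof.

\begin{lemma}\label{lem:weil}
Fix $m,n\in\Z$, and write $c=rq$ with $r\mid6^\infty$ and $(q,6)=1$. Then
\begin{equation}\label{eq:factor}
S(m,n,c,\chi)=\Theta_r(q)\sumstar_{d\bmod q}\leg dq e\leg{\overline{24r}(M\bar d+Nd)}q,
\end{equation}
where $\Theta_r(q)\ll\sqrt r$ uniformly, and $\Theta_r$ has period $24r$. Consequently
\begin{equation}\label{eq:weil}
S(m,n,c,\chi)\ll\tau(c)(M,N,c)^{\frac12}c^{\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
The summand in \eqref{eq:S} has period $c$ in $a$ and $d$, so we may sum over $1\le a,d\le24c$ and divide by $24^2$. By \eqref{eq:pet} and quadratic reciprocity, $\chi(\gamma)=\tleg dq\omega$, where for fixed $r$ the root of unity $\omega$ depends only on $q,a,b,d$ modulo $24$. Here $b\equiv\bar q(ad-1)/r\pmod{24}$. The Chinese remainder theorem gives \eqref{eq:factor} with
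\[
\Theta_r(q)=\frac1{24^2}\sum_{\substack{a,d\bmod24r\\ ad\equiv1\,(r)}}\bar\omega\,e\leg{\bar q(Ma+Nd)}{24r}.
\]
Let $\rho^2$ be the largest square dividing $r$, so that $\rho\ge\sqrt{r/6}$, and let $k=24r/\rho$. The substitution $(a,d)\mapsto(a(1+k),d(1-k))$ preserves $a,d$ modulo $24$ and $ad$ modulo $24r$. It therefore preserves $\omega$ and multiplies the summand by $e(\bar q(Ma-Nd)/\rho)$. It also preserves $a,d$ modulo $\rho$, so only the pairs with $Nd^2\equiv M\pmod\rho$ contribute. Since $(MN,6)=1$, this congruence has at most $8$ solutions. Hence $\Theta_r(q)\ll r/\rho\ll\sqrt r$. Factoring the sum modulo $q$ into prime powers and applying \eqref{eq:weilp} gives \eqref{eq:weil}.
\end{proof}

For $x\ge1$ and $0<y\le2x$, Dirichlet's estimate for the divisor function gives
\[
\sum_{x<c\le x+y}\tau(c)(M,N,c)^{\frac12}\ll\sum_{g\mid(M,N)}g^{\frac12}\tau(g)\Big(\frac yg\log2x+\sqrt{x/g}\Big).
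\]
With \eqref{eq:weil} this yields the trivial estimates
\begin{align}
\sum_{x<c\le x+y}\frac{|S(m,n,c,\chi)|}c&\ll|MN|^\ep\big(yx^{-\frac12}\log2x+1\big),\label{eq:short}\\
\sum_{c\le x}\frac{|S(m,n,c,\chi)|}c&\ll|MN|^\ep x^{\frac12}\log2x.\label{eq:triv}
\end{align}

\subsection{The spectrum of the Laplacian}
Call a function $f$ on the upper half-plane $\HH$ automorphic if $f(\gamma z)=\nu(\gamma,z)f(z)$ for $\gamma\in\Gamma$. Let $\mathcal L$ be the Hilbert space of automorphic functions with inner product $\langle f,g\rangle=\int_{\Gamma\backslash\HH}f\bar g\,d\mu$, where $d\mu=y^{-2}dx\,dy$. Set
\[
\Delta=y^2(\partial_x^2+\partial_y^2)+\tfrac32iy\,\partial_x,\qquad E_\pm=y\,\partial_y\pm\big(iy\,\partial_x-\tfrac34\big).
\]
These are the Laplacian and, up to sign, the raising and lowering operators in weight $-\frac32$.

We recall their basic properties \cite[\S3]{roelcke}. The operator $\Delta$ commutes with the weight $-\frac32$ action of $\Gamma$. It is essentially self-adjoint on the smooth automorphic functions of compact support modulo $\Gamma$, and the domain of its closure contains every smooth $f$ with $f,\Delta f\in\mathcal L$. For smooth compactly supported $f$ the functions $|E_\pm f|$ are $\Gamma$-invariant, and Green's formula gives
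\begin{equation}\label{eq:green}
\|E_+f\|^2=\langle-\Delta f,f\rangle-\tfrac3{16}\|f\|^2,\qquad\|E_-f\|^2=\langle-\Delta f,f\rangle+\tfrac{21}{16}\|f\|^2.
\end{equation}

The absence of exceptional eigenvalues for $\chi$ is due to Bruggeman \cite[Theorem 2.15]{brug}. The proof below adapts Roelcke's argument in weight $0$ (see \cite[Chapter 11]{iwbook}).

\begin{lemma}\label{lem:gap}
The spectrum of $-\Delta$ on $\mathcal L$ lies in $[\frac27,\infty)$.
\end{lemma}

\begin{proof}
Let $f$ be smooth and compactly supported with $\|f\|=1$, and put $\Lambda=\langle-\Delta f,f\rangle$. Write $f=\sum_ng_n(y)e(\tilde nx)$. The Fourier coefficients of $E_\pm f$ are $yg_n'\mp V_ng_n$, where $V_n=2\pi\tilde ny+\frac34$.

The strip $|x|\le\frac12$, $y\ge y_0:=\frac{\sqrt3}2$ contains the standard fundamental domain. It is covered by this domain and its image under $z\mapsto-1/z$. So if $I_\pm$ denotes the sum of $\int_{y_0}^\infty|g_n|^2y^{-2}dy$ over $\pm\tilde n>0$, then $I_++I_-\ge1$, while the integral of $|E_\pm f|^2$ over the strip is at most $2\|E_\pm f\|^2$.

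If $\tilde n>0$, then $V_n-\frac12>0.476>\sqrt{2/9}$ for $y\ge y_0$. Integration by parts gives
\[
\re\int_{y_0}^\infty(V_ng_n-yg_n')\,\overline{g_n}\,\frac{dy}{y^2}=\int_{y_0}^\infty\big(V_n-\tfrac12\big)|g_n|^2\frac{dy}{y^2}+\frac{|g_n(y_0)|^2}{2y_0}.
\]
By Cauchy--Schwarz and Parseval it follows that $\frac29I_+\le2\|E_+f\|^2$.

If $\tilde n<0$, then $|V_n|>4.4>\sqrt{18}$ for $y\ge y_0$. Since $2|V_ng_n|^2\le|yg_n'-V_ng_n|^2+|yg_n'+V_ng_n|^2$, we get $18I_-\le\|E_+f\|^2+\|E_-f\|^2$. Now \eqref{eq:green} gives
\[
1\le9\big(\Lambda-\tfrac3{16}\big)+\tfrac19\big(\Lambda+\tfrac9{16}\big),
\]
that is, $\Lambda\ge\frac{189}{656}>\frac27$.
\end{proof}

\section{A mean value estimate for Poincar\'e series}\label{sec:mv}

We abbreviate $U_n(\cdot,s)$ to $U_n(s)$. In the fundamental domain the identity term of \eqref{eq:U} is bounded, and the other terms are majorized by the corresponding terms of an Eisenstein series. So for fixed $n$ the series of absolute values is bounded on $\HH$, locally uniformly in $\sigma>1$ and uniformly in $t$. In particular $U_n(s)$ is a holomorphic function of $s$ with values in $\mathcal L$, and the rearrangements in this section are justified by absolute convergence.

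\subsection{Inner products}
Let $\re s,\re w>1$, and let $\kappa,\kappa'$ be the signs of $\tilde m,\tilde n$.

\begin{lemma}\label{lem:unfold}
We have
\[
\langle U_m(s),U_n(\bar w)\rangle=\delta_{mn}C\,\Gamma(s+w-1)+\sum_{c\ge1}S(m,n,c,\chi)\,J(C/c),
\]
where
\[
J(\xi)=e\tleg38\int_{-\frac\pi2}^{\frac\pi2}\int_\R(\xi\cos\phi)^{s+w}\exp\Big((s-w)v-\tfrac32i\phi-\tfrac\xi2\big(e^{v+i\kappa\phi}+e^{-v+i\kappa'\phi}\big)\Big)\frac{dv\,d\phi}{\cos^2\phi}.
\]
\end{lemma}

\begin{proof}
Unfolding $U_n$ gives $\int_{\Gamma_\infty\backslash\HH}U_m(z,s)\overline{\psi_{n,\bar w}(z)}\,d\mu$. The identity coset in $U_m$ contributes the first term. The other cosets are indexed by coprime pairs $(c,d)$ with $c>0$. Summing over $d$ in one class modulo $c$ extends the integral to $\HH$. Put $\xi=C/c$ and substitute $cz+d=i|\tilde m/\tilde n|^{1/2}e^{-v-i\phi}$. Then $\arg(cz+d)=\frac\pi2-\phi$, and
\[
4\pi|\tilde m|\Big(\gamma z-\frac ac\Big)=i\xi e^{v+i\phi},\qquad4\pi|\tilde n|\Big(z+\frac dc\Big)=i\xi e^{-v-i\phi},\qquad d\mu=\frac{dv\,d\phi}{\cos^2\phi}.
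\]
So this class contributes $\overline{\chi(\gamma)}\,e((\tilde ma+\tilde nd)/c)J(\xi)$.
\end{proof}

When $\tilde m>0>\tilde n$ the double integral factors. Moving the path of integration in the usual integral for the $K$-Bessel function gives
\begin{equation}\label{eq:K}
\int_\R e^{\alpha v-\xi\ch(v+i\phi)}\,dv=2e^{-i\alpha\phi}K_\alpha(\xi),\qquad|\phi|<\tfrac\pi2.
\end{equation}
What remains is Cauchy's beta integral \cite[(5.12.5)]{dlmf},
\[
\int_{-\frac\pi2}^{\frac\pi2}(\cos\phi)^{\alpha-1}e^{-i\beta\phi}\,d\phi=\frac{2^{1-\alpha}\pi\,\Gamma(\alpha)}{\Gamma(\frac{\alpha+\beta+1}2)\Gamma(\frac{\alpha-\beta+1}2)},\qquad\re\alpha>0.
\]
We obtain the weight $-\frac32$ version of \cite[Lemma 4.2]{AA}:
\begin{equation}\label{eq:mixed}
\langle U_m(s),U_n(\bar w)\rangle=\frac{e(\frac38)\,2^{3-s-w}\pi\,\Gamma(s+w-1)}{\Gamma(s+\frac34)\Gamma(w-\frac34)}\sum_{c\ge1}S(m,n,c,\chi)\leg Cc^{s+w}K_{s-w}\leg Cc.
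\end{equation}

\subsection{Proof of Theorem \ref{thm:mv}}
Take $m=n$ and $w=\bar s$ in Lemma \ref{lem:unfold}, so that $C=4\pi|\tilde n|$. The variable $t$ occurs only in the factor $e^{2itv}$. Therefore
\begin{equation}\label{eq:gauss}
\int_\R\|U_n(\sigma+it)\|^2e^{-t^2/T^2}dt=\sqrt\pi\,\Gamma(2\sigma-1)\,CT+\sum_{c\ge1}S(n,n,c,\chi)F(C/c),
\end{equation}
where
\begin{equation}\label{eq:F}
F(\xi)=e\tleg38\sqrt\pi\int_{-\frac\pi2}^{\frac\pi2}\int_\R Te^{-T^2v^2}(\xi\cos\phi)^{2\sigma}\exp\big(-\tfrac32i\phi-\xi e^{i\kappa\phi}\ch v\big)\frac{dv\,d\phi}{\cos^2\phi}.
\end{equation}
The Gaussian $Te^{-T^2v^2}$ has mass $\sqrt\pi$ for every $T$. Taking absolute values and using $u^{2\sigma-2}e^{-u}\ll e^{-u/2}$, we find that
\begin{equation}\label{eq:Fbound}
F(\xi)\ll\xi^2\int_{-\frac\pi2}^{\frac\pi2}e^{-\frac12\xi\cos\phi}\,d\phi\ll\min(\xi,\xi^2).
\end{equation}
By \eqref{eq:triv} the sum in \eqref{eq:gauss} is then $O(C^{3/2+\ep})$, which proves the theorem.\qed

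\section{Proof of the main estimate}\label{sec:main}

Let $\tilde m>0>\tilde n$. Suppose that $B_1,B_2\ge1$ satisfy
\begin{equation}\label{eq:B}
\sqrt{\M_m(\sigma_1,T)\M_n(\sigma_2,T)}\ll C\big(B_1T+B_2T^{\frac12}\big)
\end{equation}
for all $T\ge1$, locally uniformly in $\sigma_1,\sigma_2>1$. By Theorem \ref{thm:mv} we may always take $B_1=1$ and $B_2=|MN|^{1/4+\ep}$.

\begin{proposition}\label{prop:large}
For $x\ge C$ we have
\[
\sum_{C<c\le x}\frac{S(m,n,c,\chi)}c\ll|MN|^\ep B_1x^{\frac16}\log x+B_2\log^2x.
\]
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{thm:main}]
By \eqref{eq:triv} the terms with $c\le\min(x,C)$ contribute $O(|mn|^{1/4+\ep})$. Apply the proposition to the others. It remains to note that $|mn|^{1/4}\log x$ is $O(|mn|^{1/4+\ep})$ if $x\le|mn|^3$ and $O(x^{1/6})$ otherwise.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Let $W(\xi)=(1+\xi)e^{-\xi}$, so that $\xi^{3/2}K_{\pm3/2}(\xi)=\sqrt{\pi/2}\,W(\xi)$. Take $w=s+\frac32$ in \eqref{eq:mixed} and use the duplication formula. For $\sigma>1$ this gives
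\begin{equation}\label{eq:Z}
Z(s):=\sum_{c\ge1}\frac{S(m,n,c,\chi)}{c^{2s}}W\leg Cc=\frac{e(-\frac38)}{\sqrt2\,\pi C^{2s}}\,\frac{\Gamma(s+\frac34)}{\Gamma(s+\frac14)}\,\big\langle U_m(s),U_n(\bar s+\tfrac32)\big\rangle.
\end{equation}

Differentiation shows that $(-\Delta-s(1-s))\psi_{m,s}=(s+\frac34)\psi_{m,s+1}$. Hence
\[
U_m(s)=(s+\tfrac34)\big(-\Delta-s(1-s)\big)^{-1}U_m(s+1).
\]
By Lemma \ref{lem:gap}, each point of the spectrum has the form $\frac14+r^2$ with $r\ge1/\sqrt{28}$. If $\sigma=\frac12+\delta$ with $\delta>0$, its distance from $s(1-s)$ is
\[
|\delta+i(t+r)|\,|\delta+i(t-r)|\gg\delta|s|.
\]
So $U_m(s)$ and $Z(s)$ continue holomorphically to $\sigma>\frac12$, and $\|U_m(s)\|\ll\delta^{-1}\|U_m(s+1)\|$. For $\frac12<\sigma\le2$, Stirling's formula and \eqref{eq:Z} now give
\[
Z(s)\ll\frac{|s|^{\frac12}}{\delta C}\,\|U_m(s+1)\|\,\|U_n(\bar s+\tfrac32)\|.
\]
In particular $Z(s)\ll_{m,n}|s|^{1/2}/\delta$. By Cauchy--Schwarz and \eqref{eq:B} we also have the uniform bound
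\begin{equation}\label{eq:Zmean}
\frac1T\int_{-T}^T|Z(\tfrac12+\delta+it)|\,dt\ll\frac{B_1T^{\frac12}+B_2}\delta\qquad(T\ge1).
\end{equation}

Let $Y=x^{1/3}$ and $k(\lambda)=Y(e^{\lambda/Y}-1)/\lambda^2$. Then $k(\lambda)\ll\min(|\lambda|^{-1},Y|\lambda|^{-2})$ for $0<\re\lambda\le3$. The integral
\[
\frac1{2\pi i}\int_{(3)}\leg xc^\lambda k(\lambda)\,d\lambda=Y\Big(\log^+\frac{e^{1/Y}x}c-\log^+\frac xc\Big)
\]
equals $1$ for $c\le x$, vanishes for $c\ge e^{1/Y}x$, and lies in $[0,1]$ in between. So \eqref{eq:short} gives
\[
\sum_{c\le x}\frac{S(m,n,c,\chi)}cW\leg Cc=\frac1{2\pi i}\int_{(3)}Z\leg{1+\lambda}2x^\lambda k(\lambda)\,d\lambda+O\big(|MN|^\ep x^{\frac16}\log x\big).
\]
Move the line of integration to $\re\lambda=1/\log x$. By \eqref{eq:Zmean}, the segment $|\im\lambda|\le1$ contributes $O((B_1+B_2)\log^2x)$, and the rest contributes
\[
\ll\log x\sum_{T=1,2,4,\dots}\min\Big(1,\frac YT\Big)\big(B_1T^{\frac12}+B_2\big)\ll B_1x^{\frac16}\log x+B_2\log^2x.
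\]
Thus the weighted sum satisfies the stated bound for every $x\ge C$. For $c\ge C$ the function $1/W(C/c)$ is monotone and lies in $[1,2]$, so partial summation removes the weight.
\end{proof}

\section{A second mean value estimate}\label{sec:second}

The next theorem improves Theorem \ref{thm:mv} when $T$ is small compared with $|N|$.

\begin{theorem}\label{thm:second}
For $\tilde n<0$, $T\ge1$ and $\sigma$ in a fixed compact subset of $(1,\infty)$ we have
\[
\M_n(\sigma,T)\ll|N|^{1+\ep}\big(|N|^{\frac1{14}}T+|N|^{\frac{13}{28}}\big).
\]
\end{theorem}

Apart from Lemma \ref{lem:mean}, the argument is a cruder form of Iwaniec's \cite{iwaniec}. We may assume that $|N|$ is large. Put $P=|N|^{1/14}$, and let $\mathcal P$ be the set of primes $p\in(P,2P]$ which do not divide $6N$. Then $|\mathcal P|\gg P/\log P$. Let $\varpi(c)$ be the number of $p\in\mathcal P$ which divide $c$. We write $\var w$ for the total variation of $w$ on $\R$.

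\begin{proposition}\label{prop:level}
Let $x\ge P^{13}$, and let $w$ be supported in $(x,2x]$ with $w\ll1$ and $\var w\ll P$. Then
\[
\sum_c\varpi(c)w(c)\frac{S(n,n,c,\chi)}{\sqrt c}\ll x^{1+\ep}P^{-\frac12}.
\]
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{thm:second}]
Let $U_n^{(p)}$ be the series \eqref{eq:U} restricted to $\gamma\in\Gamma_0(p)$. Since $U_n$ is a sum of $p+1$ translates of $U_n^{(p)}$, Cauchy--Schwarz gives
\[
\|U_n(s)\|^2\le(p+1)\int_{\Gamma_0(p)\backslash\HH}|U_n^{(p)}(z,s)|^2\,d\mu.
\]
The integral unfolds as in Lemma \ref{lem:unfold}, with $c$ restricted to multiples of $p$. Averaging over $p\in\mathcal P$, we obtain in place of \eqref{eq:gauss}
\[
\M_n(\sigma,T)\ll|N|PT+\log P\,\Big|\sum_c\varpi(c)S(n,n,c,\chi)F(C/c)\Big|,\qquad C=4\pi|\tilde n|.
\]
By \eqref{eq:triv} and \eqref{eq:Fbound}, the terms with $c\le P^{13}=|N|/P$ contribute $O(|N|^{3/2+\ep}P^{-1/2})$.

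Differentiating \eqref{eq:F} and estimating as before gives $\xi F'(\xi)\ll(1+\xi)\min(\xi,\xi^2)$. So on a range $x<c\le2x$ with $x\ge P^{13}$, the proposition applies to
\[
w(c)=\frac{\sqrt c\,F(C/c)}{\sqrt x\,\min(C/x,C^2/x^2)}.
\]
This range contributes $O\big(C^{3/2}P^{-1/2}x^\ep\min(x/C,C/x)^{1/2}\big)$. The sum over dyadic $x$ is again $O(|N|^{3/2+\ep}P^{-1/2})$.
\end{proof}

\subsection{Opening the Kloosterman sum}
Let $D$ be the squarefree part of $|N|$. Then $D\equiv3\pmod4$, and $\tleg Nh=\tleg hD$ for positive $h$ prime to $6N$. For a power $L$ of a prime $\ell\ge5$ and for $\ell\nmid\beta$, define
\[
f^\pm(L,\beta)=\frac1{\varepsilon_L\sqrt L}\sumstar_{d\bmod L}\leg{\beta d}Le\leg{N\bar\beta(d+\bar d\mp2)}L,\qquad f^\pm(1,\beta)=1.
\]
Factor the sum in \eqref{eq:factor} over the prime powers $L\,\|\,q$. The two reciprocity laws give
\[
\prod_{L\|q}\varepsilon_L\leg{24c/L}L=\varepsilon_q\leg{24r}q,\qquad\sum_{L\|q}\frac{\overline{24c/L}}L\equiv\frac1{24c}-\frac{\bar q}{24r}\pmod1.
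\]
Hence, for either choice of sign,
\begin{equation}\label{eq:prod}
\frac{S(n,n,c,\chi)}{\sqrt c}=e\leg{\pm2\tilde n}c\theta_r^\pm(q)\prod_{L\|q}f^\pm(L,24c/L),
\end{equation}
where $\theta_r^\pm\ll1$ has period $24r$. If $L>1$ is prime to $N$, then \eqref{eq:salie} gives
\[
f^\pm(L,\beta)=\leg NL\Big(1+e\leg{\mp4N\bar\beta}L\Big).
\]

From now on $g$ denotes a divisor of $(6N)^\infty$. By Rankin's trick $\sum_gg^{-\ep}\ll|N|^\ep$, so there are $O(x^\ep)$ such $g\le2x$. Multiplying out \eqref{eq:prod} gives one term for each factorization $c=guv$ with $(u,v)=(uv,6N)=1$. This term is $e(\pm2\tilde n/c)$ times
\begin{equation}\label{eq:a}
a^\pm(g,u,v):=\Phi_g^\pm(uv)\leg{uv}De\leg{\mp N\,\overline{6gu}}v,
\end{equation}
where
\[
\Phi_g^\pm(h)=\theta_r^\pm(gh/r)\prod_{L\|(g/r)}f^\pm(L,24gh/L)\qquad\text{for }(h,6g)=1.
\]
The function $\Phi_g^\pm$ has period $24g$, and it is $O(g^{1/2+\ep})$ by \eqref{eq:weilp}. We set $a^\pm(g,u,v)=0$ if the coprimality conditions fail.

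The term $(u,v)$ for the upper sign equals the term $(v,u)$ for the lower sign. Indeed, both arise by choosing $y=1$ in \eqref{eq:salie} at the primes of $u$, and $y=-1$ at the primes of $v$. If $\varpi(c)\ne0$ then $u\ne v$, and so
\begin{equation}\label{eq:open}
\frac{S(n,n,c,\chi)}{\sqrt c}=\sum_\pm e\leg{\pm2\tilde n}c\sum_{\substack{c=guv\\ v<u}}a^\pm(g,u,v).
\end{equation}

\subsection{The vanishing of a main term}
If $D\mid g$, the character in \eqref{eq:a} need not produce cancellation in the sum over $u$. This matters when $N$ has a large square factor. The next lemma shows that the resulting main terms cancel in the sum over $g$.

\begin{lemma}\label{lem:mean}
Fix a sign and an integer $v\ge1$ prime to $6N$. Let $\mathfrak m(g,v)\ll g^{1/2+\ep}$ be the mean value of the periodic function $u\mapsto a^\pm(g,u,v)$. Then
\[
\sum_{g\mid(6N)^\infty}\frac{\mathfrak m(g,v)}g=0.
\]
\end{lemma}

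\begin{proof}
Choose a prime $\ell\mid D$, and write $N=\ell^bN'$ with $b$ odd and $\ell\nmid N'$. Exactly one of $\ell$ and $D/\ell$ is $3$ modulo $4$, so $\tleg\ell{D/\ell}=\tleg{D/\ell}\ell=\tleg{-N'}\ell$. Fix $g_0$ prime to $\ell$, and put $\beta=24g_0uv$. Separating the factors at $\ell$ in \eqref{eq:a}, we have for $\ell\nmid u$
\[
a^\pm(g_0\ell^j,u,v)=h_j(\beta)\,\Psi(\ell^ju),\qquad h_j(\beta)=\leg\beta\ell\leg{-N'}\ell^jf^\pm(\ell^j,\beta),
\]
where $\Psi$ does not depend on $j$ and has period prime to $\ell$. Let $\mu_j$ be the average of $h_j(\beta)$ over $\beta$ prime to $\ell$. By the Chinese remainder theorem, $\mathfrak m(g_0\ell^j,v)$ is $\mu_j$ times a number independent of $j$. It therefore suffices to show that $\sum_{j\ge0}\mu_j\ell^{-j}=0$. Put $i=j-b$ and $\mu=\ell^{b/2}\varepsilon_\ell\tleg{\pm N'}\ell$.

If $i\le0$, the exponential in $f^\pm$ equals $1$. The sum over $d$ then vanishes for odd $j$, and the average over $\beta$ vanishes for even $j$. So $\mu_j=0$.

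If $i=1$, then $j$ is even. Since $d+\bar d\mp2\equiv\bar d(d\mp1)^2$, evaluating the Gauss sum in $\beta$ gives
\[
\mu_j=\frac{\ell^{\frac{b-1}2}}{\ell-1}\sumstar_{d\bmod\ell}\ \sumstar_{\beta\bmod\ell}\leg\beta\ell e\leg{N'\,\overline{\beta d}\,(d\mp1)^2}\ell=\frac{\ell^{\frac b2}\varepsilon_\ell}{\ell-1}\sum_{\substack{d\bmod\ell\\ \ell\,\nmid\,d\mp1}}\leg{N'd}\ell=-\frac\mu{\ell-1}.
\]

If $i\ge2$, the sum in $f^\pm$ is $\ell^b$ times a sum modulo $\ell^i$. Here $i+j$ is odd, so $\tleg{-1}\ell^j\varepsilon_{\ell^i}/\varepsilon_{\ell^j}=\varepsilon_\ell$, and \eqref{eq:salie} gives
\[
h_j(\beta)=\mu\Big(1+\leg{-1}\ell e\leg{\mp4N'\bar\beta}{\ell^i}\Big).
\]
The exponential has average zero, so $\mu_j=\mu$. The lemma follows because $\sum_{i\ge2}\ell^{-i}=1/(\ell(\ell-1))$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:level}}
Insert \eqref{eq:open} and fix a sign, which we drop from the notation. The factor $e(\pm2\tilde n/c)$ has variation $O(P)$ on $(x,2x]$, so we absorb it into $w$. We must estimate
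\[
\sum_g\sum_{p\in\mathcal P}\sum_{\substack{v<u\\ p\mid uv}}w(guv)\,a(g,u,v).
\]
Each $g$ contributes $O(x^{1+\ep}g^{-1/2})$ trivially, so we may assume that $g\le P$.

\smallskip
\emph{The terms with $v\le P$.} Here $p\mid u$, and the condition $v<u$ holds automatically. The function $u\mapsto a(g,pu,v)$ is the product of $\tleg uD$, the indicator of $(u,N)=1$, and a function of period $24gv$ and size $O(g^{1/2+\ep})$. Remove the indicator by M\"obius inversion and split the new variable into classes modulo $24gv$. On each class the Jacobi symbol is either constant or a multiple of a translate of a nonprincipal character to a modulus dividing $D$. The P\'olya--Vinogradov inequality therefore gives
\[
\sum_{u\le U}a(g,pu,v)=\mathfrak m(g,v)\,U+O\big(g^{\frac32}v|N|^{\frac12+\ep}\big).
\]
The mean value does not depend on $p$, because $p$ is prime to the period. By partial summation these terms contribute
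\[
\int w(y)\,dy\ \sum_{p\in\mathcal P}\sum_{\substack{v\le P\\(v,6N)=1}}\frac1{pv}\sum_{g\le P}\frac{\mathfrak m(g,v)}g+O\big(P^{\frac{11}2}|N|^{\frac12+\ep}\big).
\]
By Lemma \ref{lem:mean}, the sum over $g\le P$ is the negative of the sum over $g>P$, which is $O(|N|^\ep P^{-1/2})$. Also $P^{11/2}|N|^{1/2}=P^{25/2}\le xP^{-1/2}$. So both terms are acceptable.

\smallskip
\emph{The terms with $v>P$.} Completion, Weil's bound and partial summation give the standard estimate
\begin{equation}\label{eq:incomplete}
\sum_{\substack{u\equiv u_0\,(Q)\\(u,k)=1}}w_1(u)\,e\leg{h\bar u}k\ll\frac{(h,k)}{Qk}\int|w_1|+(h,k)^{\frac12}k^{\frac12+\ep}\var w_1
\end{equation}
for $(Q,k)=1$ and compactly supported $w_1$.

Fix $g\le P$ and put $X=x/g$. We have either $(u,v)=(pu_1,v_1)$ with $P<v_1<\sqrt{2X}$, or $(u,v)=(u_1,pv_1)$ with $v_1<\sqrt{2X}/P$. Let $\Sigma$ be the contribution of one of these two cases. There are $O(X^{1+\ep}/P)$ pairs $(u_1,v_1)$. Apply Cauchy--Schwarz in these pairs, keeping the sum over $p$ inside. This removes the factor $\tleg{u_1v_1}D$, and by positivity we may relax $(u_1,6N)=1$ to $(u_1,6g)=1$. Expanding the square gives
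\[
|\Sigma|^2\ll\frac{X^{1+\ep}}P\sum_{p,p'\in\mathcal P}|\Sigma_{p,p'}|,
\]
where $\Sigma_{p,p'}$ is a sum over $u_1$ and $v_1$. Trivially $\Sigma_{p,p}\ll x^\ep gX/P$.

Let $p\ne p'$ and fix $v_1$. The two exponentials combine to $e(h\bar u_1/k)$, where
\[
k=v_1,\quad h\equiv\mp N\,\overline{6gpp'}\,(p'-p)\qquad\text{or}\qquad k=pp'v_1,\quad h\equiv\mp N\,\overline{6g}\,(p'-p)
\]
in the two cases respectively. In both, $(h,k)=(p-p',v_1)$, and $u_1$ runs over integers prime to $6gk$. The factors $\Phi_g$ are constant on classes of $u_1$ modulo $24g$, and their product is $O(g^{1+\ep})$. The two factors $w$ and the conditions $v<u$ form a bounded weight of variation $O(P)$, supported on $u_1\ll X/(Pv_1)$. Applying \eqref{eq:incomplete} on each class, we obtain
\[
\Sigma_{p,p'}\ll x^\ep g\sum_{v_1}(p-p',v_1)\Big(\frac X{Pv_1k}+gP\sqrt k\Big)\ll x^\ep g\Big(\frac X{P^2}+gPX^{\frac34}\Big)
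\]
in both cases. Since $g\le P$ and $x\ge P^{13}$, it follows that
\[
|\Sigma|^2\ll x^\ep\Big(\frac{gX^2}P+g^2P^2X^{\frac74}\Big)\ll x^\ep\Big(\frac{x^2}P+P^{\frac94}x^{\frac74}\Big)\ll\frac{x^{2+\ep}}P.
\]
Summing over the $O(x^\ep)$ values of $g$ completes the proof.\qed

\section{The case \texorpdfstring{$m=1$}{m=1}}\label{sec:m1}

In this section $m=1$ and $\tilde n<0$, so that $C=\frac\pi6\sqrt{|N|}$. We write $S(c)=S(1,n,c,\chi)$ and $\xi_c=C/c$. By Theorems \ref{thm:mv} and \ref{thm:second}, the bound \eqref{eq:B} holds with
\begin{equation}\label{eq:B12}
B_1=|N|^{\frac1{28}+\ep},\qquad B_2=|N|^{\frac{13}{56}+\ep}.
\end{equation}
Proposition \ref{prop:large} handles the moduli $c>C$. For smaller moduli we need the following lemma.

\begin{lemma}\label{lem:laplace}
Fix $\sigma>1$. If $\re\lambda>0$ and $T=(1+|\lambda|)/\re\lambda$, then
\[
\sum_{c\ge1}S(c)\,\xi_c^{2\sigma}e^{-\lambda\xi_c}\ll_\sigma CT^{2\sigma-1}\big(B_1T+B_2T^{\frac12}\big).
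\]
\end{lemma}

\begin{proof}
Take $w=\bar s$ in \eqref{eq:mixed}. Stirling's formula gives
\[
G(t):=\sum_{c\ge1}S(c)\,\xi_c^{2\sigma}K_{2it}(\xi_c)\ll(1+|t|)^{2\sigma-1}e^{-\pi|t|}\,\|U_1(s)\|\,\|U_n(s)\|.
\]
Write $\lambda=\ch(v_0+i\phi)$ with $v_0\in\R$ and $|\phi|<\frac\pi2$. Then $\frac\pi2-|\phi|\ge\cos\phi=\re\lambda/\ch v_0\ge1/T$. Consider
\[
v\longmapsto\sum_{c\ge1}S(c)\,\xi_c^{2\sigma}e^{-\xi_c\ch(v+i\phi)}.
\]
This function is continuous. It is integrable, because $\sum_c|S(c)|\xi_c^{2\sigma}K_0(\xi_c\cos\phi)$ converges. By \eqref{eq:K}, its integral against $e^{2itv}$ is $2e^{2t\phi}G(t)$. By Fourier inversion, its value at $v_0$ is
\[
\ll\int_\R(1+|t|)^{2\sigma-1}e^{-2|t|/T}\,\|U_1(s)\|\,\|U_n(s)\|\,dt.
\]
Now apply Cauchy--Schwarz and \eqref{eq:B} on dyadic ranges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:m1}]
By \eqref{eq:triv} and Proposition \ref{prop:large} we may assume that $|N|$ is large. Put $Y=|N|^{1/140}$. The terms with $c\le C/Y^2$ contribute $O(|N|^{1/4+\ep}/Y)$ by \eqref{eq:triv}. The terms with $C/Y^2<c\le\min(x,C)$ fall into $O(\log|N|)$ sums of the form
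\[
\Sigma=\sum_{\xi_c/H\in I}\frac{S(c)}c,\qquad1\le H\le Y^2,
\]
where $I\subseteq[1,2]$ is an interval.

Let $f$ be the convolution of the indicator of $I$ with a smooth bump of mass $1$, rescaled to have support $[-1/Y,1/Y]$. By \eqref{eq:short}, replacing the indicator by $f$ changes $\Sigma$ by $O(|N|^{1/4+\ep}/Y)$. Take $\sigma=1+\ep$ and write
\[
y^{1-2\sigma}e^yf(y)=\int_\R\varphi(u)e^{-iuy}\,du.
\]
Since $\int|f^{(j)}|\ll Y^{j-1}$ for $1\le j\le4$, integration by parts gives $\varphi(u)\ll(1+|u|)^{-1}(1+|u|/Y)^{-3}$. We have
\[
\sum_c\frac{S(c)}cf\leg{\xi_c}H=\frac{H^{1-2\sigma}}C\int_\R\varphi(u)\sum_cS(c)\,\xi_c^{2\sigma}e^{-(1+iu)\xi_c/H}\,du.
\]
Lemma \ref{lem:laplace} applies with $T\ll H+|u|$, and it bounds this expression by
\[
\ll\Big(1+\frac YH\Big)^{2\sigma-1}\big(B_1(H+Y)+B_2(H+Y)^{\frac12}\big)\log Y\ll|N|^\ep\big(B_1Y^2+B_2Y^{\frac32}\big).
\]
By \eqref{eq:B12} this is $O(|N|^{1/4+\ep}/Y)$, since $\frac{13}{56}+\frac3{280}=\frac14-\frac1{140}$. Adding the bound of Proposition \ref{prop:large} for $C<c\le x$, we obtain
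\[
\sum_{c\le x}\frac{S(c)}c\ll\big(|N|^{\frac14-\frac1{140}}+|N|^{\frac1{28}}x^{\frac16}\big)|Nx|^\ep.
\]
The theorem follows on replacing $n$ by $1-n$.
\end{proof}

\begin{remark}
For $0<\delta<\frac12$ and $x\ge2$, the bound in \cite[Theorem 1.4]{AA} is
\[
n^{\frac{13}{56}+\ep}x^{\frac34\delta}+\big(n^{\frac14-\frac1{168}+\ep}+x^{\frac12-\delta}\big)\log x.
\]
The geometric mean of the first and last terms, with weights $\frac47$ and $\frac37$, is $\gg n^{13/98}x^{3/14}$. For small $\ep$ this dominates the second term in Theorem \ref{thm:m1}, and also the first when $x>n^2$. When $x\le n^2$, the first term in Theorem \ref{thm:m1} is $O(n^{1/4-1/168})$. So Theorem \ref{thm:m1} implies that bound for every $\delta$ and every $n\ge1$.
\end{remark}

\section{The remainder in Rademacher's series}\label{sec:rad}

\begin{proof}[Proof of Theorem \ref{thm:rad}]
Let $n\ge1$, $C=\frac\pi6\sqrt{24n-1}$ and $X=\alpha n^{1/2+\beta}$. For $y\ge X$, the power series of $I_{3/2}$ gives
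\[
I_{\frac32}(C/y)\ll_\alpha C^{\frac32}y^{-\frac32},\qquad\frac d{dy}I_{\frac32}(C/y)\ll_\alpha C^{\frac32}y^{-\frac52}.
\]
By partial summation and Theorem \ref{thm:m1},
\[
R(n,X)\ll_\alpha X^{-\frac32}\big(n^{\frac14-\frac1{140}}+n^{\frac1{28}}X^{\frac16}\big)n^\ep.
\]
Since $X\ll_\alpha n$, the first term in parentheses dominates, and the theorem follows.
\end{proof}

\begin{thebibliography}{KLWS}

\bibitem[AA]{AA} S. Ahlgren and N. Andersen, \emph{Kloosterman sums and Maass cusp forms of half integral weight for the modular group}, Int. Math. Res. Not. IMRN (2018), no. 2, 492--570; arXiv:1510.05191.

\bibitem[AhD]{AD} S. Ahlgren and A. Dunn, \emph{Maass forms and the mock theta function $f(q)$}, Math. Ann. 374 (2019), 1681--1718.

\bibitem[AAW]{AAW} N. Andersen, G. Anderson and A. Woodall, \emph{The Weil bound for generalized Kloosterman sums of half-integral weight}, Forum Math. 37 (2025), 899--917.

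\bibitem[AnD]{ADuke} N. Andersen and W. Duke, \emph{Modular invariants for real quadratic fields and Kloosterman sums}, arXiv:1801.08174.

\bibitem[AW]{AW} N. Andersen and H. Wu, \emph{Hybrid subconvexity and the partition function}, arXiv:2204.14196.

\bibitem[Br]{brug} R. W. Bruggeman, \emph{Modular forms of varying weight. III}, J. Reine Angew. Math. 371 (1986), 144--190.

\bibitem[DLMF]{dlmf} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem[Duk]{duke} W. Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. 92 (1988), 73--90.

\bibitem[Dun]{dunn} A. Dunn, \emph{Uniform bounds for sums of Kloosterman sums of half integral weight}, arXiv:1708.03003.

\bibitem[FM]{FM} A. Folsom and R. Masri, \emph{Equidistribution of Heegner points and the partition function}, Math. Ann. 348 (2010), 289--317.

\bibitem[GSa]{GS} D. Goldfeld and P. Sarnak, \emph{Sums of Kloosterman sums}, Invent. Math. 71 (1983), 243--250.

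\bibitem[GSu]{GoS} O. E. Gonz\'alez and Q. Sun, \emph{Effective estimates for traces of singular moduli}, arXiv:2305.19649.

\bibitem[I1]{iwaniec} H. Iwaniec, \emph{Fourier coefficients of modular forms of half-integral weight}, Invent. Math. 87 (1987), 385--401.

\bibitem[I2]{iwbook} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem[Ki]{kiral} E. M. K\i ral, \emph{Opposite sign Kloosterman sum zeta function}, arXiv:1504.01860.

\bibitem[Kn]{knopp} M. I. Knopp, \emph{Modular functions in analytic number theory}, Markham, Chicago, 1970.

\bibitem[KLWS]{KLWS} C. I. Kuan, D. Lowry-Duda, A. Walker and R. S. Steiner, \emph{Sums of cusp form coefficients along quadratic sequences}, arXiv:2301.11901.

\bibitem[Ku]{kuz} N. V. Kuznetsov, \emph{Petersson's conjecture for cusp forms of weight zero and Linnik's conjecture. Sums of Kloosterman sums}, Mat. Sb. 111(153) (1980), 334--383.

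\bibitem[Le]{lehmer} D. H. Lehmer, \emph{On the remainders and convergence of the series for the partition function}, Trans. Amer. Math. Soc. 46 (1939), 362--373.

\bibitem[Pr]{prib} W. de Azevedo Pribitkin, \emph{A generalization of the Goldfeld--Sarnak estimate on Selberg's Kloosterman zeta-function}, Forum Math. 12 (2000), 449--459.

\bibitem[Ra]{rad} H. Rademacher, \emph{On the partition function $p(n)$}, Proc. London Math. Soc. (2) 43 (1937), 241--254.

\bibitem[Ro]{roelcke} W. Roelcke, \emph{Das Eigenwertproblem der automorphen Formen in der hyperbolischen Ebene, I}, Math. Ann. 167 (1966), 292--337.

\bibitem[ST]{ST} P. Sarnak and J. Tsimerman, \emph{On Linnik and Selberg's conjecture about sums of Kloosterman sums}, in Algebra, arithmetic, and geometry, Vol. II, Progr. Math. 270, Birkh\"auser, 2009.

\bibitem[Se]{selberg} A. Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. 8, Amer. Math. Soc., 1965, 1--15.

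\bibitem[Su]{sun} Q. Sun, \emph{Uniform bounds for Kloosterman sums of half-integral weight with applications}, arXiv:2305.19651.

\bibitem[Wa]{waibel} F. Waibel, \emph{Fourier coefficients of half-integral weight cusp forms and Waring's problem}, arXiv:1706.09320.

\end{thebibliography}

\end{document}
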